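\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Open problem}
\newcommand{\pf}{\noindent{Proof:\, }}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}_2}

\begin{document}

\title{On the Kekul\'e count of fullerene graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kekul\'e count $K(F)$ of a fullerene graph $F$ is its number of perfect
matchings. In this paper we determine it, up to a polynomial factor, for every
fullerene graph. If $F$ has $n$ vertices, then $K(F)=n^{O(1)}\beta(F)^n$, where
$\beta(F)$ is the constant $\beta_\infty\approx1.17531$ of the hexagonal lattice
unless $F$ contains a long tube, and is then an explicit number depending only on
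the type $(p,q)$ of the tube. If the pentagons are at mutual distances of order
$\sqrt n$, we also find the polynomial factor: $K(F)$ is of order
$n^{-43/60}\beta_\infty^n$. Finally, we obtain lower and upper bounds for $K(F)$
which are sharp up to constant factors. Their bases are approximately $1.17088$
and $1.18624$, and they are attained by the nanotubes of types $(5,1)$ and
$(3,3)$.

\vspace{0.3cm}

\noindent{\em Keywords:} Fullerene graph; Perfect matching; Kekul\'e count;
Kasteleyn matrix; Nanotube

\noindent{\em AMS subject classification:} 05C30, 05C70, 05C92, 82B20
\end{abstract}

\section{Introduction}

A {\em fullerene graph} is a cubic 3-connected plane graph in which every face
has length five or six. By Euler's formula, twelve of the faces are pentagons.
Such a graph $F$ is the skeleton of a carbon cage, and its perfect matchings are
the Kekul\'e structures of the molecule. Their number $K(F)$, the {\em Kekul\'e
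count}, is the basic quantity of resonance theory. Throughout, $n$ denotes the
number of vertices of $F$.

Disjoint hexagons form a {\em resonant pattern} if some perfect matching
alternates on all of them. Ye, Qi and Zhang \cite{YQZ} proved that a single
hexagon always does so, and found the nine fullerene graphs in which every set of
disjoint hexagons does. Their question on pairs of hexagons was answered by
Kaiser, Stehl\'\i k and \v Skrekovski \cite{KSS}. A resonant pattern with $k$
hexagons yields $2^k$ perfect matchings. In this way Kardo\v s, Kr\'al',
Mi\v skuf and Sereni \cite{KKMS} showed that $K(F)\ge2^{(n-380)/61}$, a bound of
about $1.0114^n$. It superseded linear bounds such as that of Zhang and Zhang
\cite{ZZ}, and we know of no better general lower bound. Upper bounds were given
by Behmaram and Friedland \cite{BF}.

The true rate of growth has been known only for special families. Sachs, Hansen
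and Zheng \cite{SHZ} treated some classes of open tubes, and Behmaram and
Boutillier \cite{BB} treated barrel fullerenes. The latter authors expected that
a fullerene graph with distant pentagons behaves like the hexagonal lattice,
whose growth constant per vertex is $\beta_\infty\approx1.17531$ \cite{Ka}. They
also conjectured that $\beta_\infty$ is the growth rate of the largest Kekul\'e
count, although their formula for hexagonal barrels gives a slightly larger
value. Liu, Xiang and Zou \cite{LXZ} recently showed that random fullerene graphs
converge locally to the hexagonal lattice. This does not determine the Kekul\'e
count, since even for pieces of that lattice the growth rate depends on the
boundary \cite{El}.

Here we determine the growth of $K(F)$ for all fullerene graphs. We attach to $F$
an explicit constant $\beta(F)$, equal to a number $\beta_{p,q}$ if $F$ contains
a long tube of type $(p,q)$ and to $\beta_\infty$ otherwise, and prove that
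$$n^{-C}\beta(F)^n\le K(F)\le n^{C}\beta(F)^n$$
for an absolute constant $C$ (Theorem \ref{main}). If the pentagons are at mutual
distances at least $\varepsilon\sqrt n$, as they are in icosahedral fullerene
graphs, we show that
$$c_\varepsilon\,n^{-43/60}\beta_\infty^n\le K(F)\le
C_\varepsilon\,n^{-43/60}\beta_\infty^n$$
(Theorem \ref{distant} and Corollary \ref{round}). Finally we deduce that every
fullerene graph satisfies
$$c\,\beta_{5,1}^n\le K(F)\le C\,\beta_{3,3}^n,\qquad
\beta_{5,1}\approx1.17088,\quad\beta_{3,3}\approx1.18624,$$
and that both bounds are sharp up to the constant factors (Theorem
\ref{extremal}). We do not compute these factors.

The proofs start from Kasteleyn's determinant \cite{Ka}. The difficulty is to
control the eigenvalues near zero, and it is overcome by a matrix identity (Lemma
\ref{identity}) in which all twelve pentagons appear with the same sign. Several
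ideas come from elsewhere. We view $F$ as a cone surface, following Thurston
\cite{Th}. The auxiliary matrix in the identity is Haldane's second-neighbor term
\cite{Ha}, and the connection in Section 3 is related to that of Dynnikov and
Novikov \cite{DN}. Dirac operators were used to model fullerenes by Gonz\'alez,
Guinea and Vozmediano \cite{GGV}. Power corrections caused by corners and cones
were predicted by Cardy and Peschel \cite{CP}. For determinants of Laplacians
they were established by Kenyon \cite{Ke} and by Izyurov and Khristoforov
\cite{IK}, whose comparison with local models we follow in outline.

\section{Tubes of fullerene graphs}

The letters $C$ and $c$ denote positive constants which may change from line to
line. They are absolute unless a dependence is indicated. Let $\zeta=e^{i\pi/3}$
and $\Lambda=\mathbb Z+\mathbb Z\zeta$. Let $\mathbb L$ be the hexagonal lattice
in $\mathbb C$ whose face centers are the points of $\Lambda$. Its edges have
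length $1/\sqrt3$, and its area per vertex is $A_0=\sqrt3/4$.

Glue $n$ unit equilateral triangles according to the dual of $F$. This gives a
sphere $\Sigma$ of area $A_0n$, on which we draw $F$ with its vertices at the
centers of the triangles. The centers of the pentagons are {\em cone points} of
angle $5\pi/3$. Elsewhere $(\Sigma,F)$ is locally isometric to
$(\mathbb C,\mathbb L)$. All distances are measured in $\Sigma$, a face being
represented by its center. Let $d(o)$ be the distance from a point $o$ to the
nearest cone point. A ball of radius $\rho$ about a cone point is covered by the
geodesics of length $\rho$ starting there. So for $\rho\ge1$ there are at most
$C\rho^2$ vertices and faces with $d\le\rho$.

We use the following case of the isoperimetric inequality of Bol and Alexandrov.

\begin{lemma}\cite[\S2]{BZ}\label{bol}
A disc in $\Sigma$ with polygonal boundary of length $L$ and at most five cone
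points in its interior has area at most $3L^2/(2\pi)$.
\end{lemma}

A simple closed geodesic which avoids the cone points has six of them on each
side, by the Gauss--Bonnet theorem. It can be moved parallel to itself in both
directions until it meets a cone point. The open flat cylinder swept out is
called a {\em tube}, and the two components of its complement are its {\em caps}.
A tube is {\em long} if its length exceeds its circumference.

\begin{lemma}\label{caps}
Each cap of a tube of circumference $w$ has area less than $w^2/2$. There is at
most one long tube.
\end{lemma}

\pf Take a closed geodesic of the tube close to one end, and push a short piece
of it across a cone point at that end. Lemma \ref{bol} then gives the first
assertion. If two different tubes meet, then a closed geodesic of each runs
through the whole length of the other, so they are not both long. If two long
tubes of circumferences $w$ and $w'$ are disjoint, then each lies in a cap of the
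other. Then $w'^2<w^2/2$ and $w^2<w'^2/2$, which is impossible. \qed

\vspace{3mm}

We call $F$ {\em tubular} if it has a long tube. This tube is part of a cylinder
$\mathbb C/(p+q\zeta)\mathbb Z$, where we may assume $p\ge q\ge0$ by symmetry. We
call $(p,q)$ the {\em type} of $F$, the cylinder with its hexagonal graph the
{\em model} of $F$, and $w=|p+q\zeta|$ the {\em width} of $F$. If $F$ is not
tubular, its model is $(\mathbb C,\mathbb L)$ and its width is $w=\sqrt n$. In
both cases $1\le w\le\sqrt n$.

\begin{lemma}\label{local}
Let $o\in\Sigma$ and $d=d(o)>0$.\\
{\upshape(1)} The ball of radius $d/10$ about $o$, with its part of $F$, can be
identified with a ball of the same radius in the model.\\
{\upshape(2)} If $d>5w$, then $F$ is tubular and $o$ lies in the long tube, at
distance at least $d-w/2$ from both ends.
\end{lemma}

\pf The exponential map $E$ at $o$ is a local isometry on the plane disc $B$ of
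radius $d$ about $0$. Suppose that $E(y)=E(y')$ for distinct $y,y'$ of modulus
less than $d/10$. Then there is an orientation preserving isometry $g$ with
$g(y)=y'$ and $E\circ g=E$ near $y$, hence on $B\cap g^{-1}B$. It preserves the
lifted lattice, so its angle of rotation is a multiple of $\pi/3$. If this angle
were nonzero, the center of $g$ would lie within $|y-y'|$ of $y$, hence in $B$,
and $E$ would not be locally injective there. So $g$ is a translation by a
lattice vector shorter than $d/5$.

Two independent such translations would give a local isometry from a torus to
$\Sigma$. Its image would be open and compact and would miss the cone points,
which is impossible. So they are all multiples of one translation, of length
$w'<d/5$. Hence the ball of radius $d/10$ is a ball in a cylinder, and $o$ lies
on a simple closed geodesic of length $w'$. Each end of the corresponding tube
contains a cone point, so it is at distance at least $d-w'/2$ from $o$. Thus the
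tube is long, and both assertions hold.

Now suppose that $E$ is injective on the disc of radius $d/10$. It suffices to
show that $d\le5w$, since a disc of radius $w/2$ embeds in the model. If $d>5w$,
the image of the disc has area greater than $\pi w^2/4$. For a non-tubular $F$
this exceeds the area of $\Sigma$. For a tubular $F$, injectivity shows that $o$
is not in the long tube. Its distance from the tube is at least $d-w/2>d/10$, so
the image lies in a cap, contradicting Lemma \ref{caps}. \qed

\vspace{3mm}

For a set $A$ of faces, let $A^c$ be the set of the other faces and $\partial A$
the set of edges between $A$ and $A^c$.

\begin{lemma}\label{iso}
$|\partial A|\ge c\min\{w,\sqrt{|A|},\sqrt{|A^c|}\}$.
\end{lemma}

\pf We claim that a cycle $Z$ with $L<w$ edges has a side with at most $CL^2$
faces. By Lemma \ref{bol} we may assume that there are six cone points on each
side. Choose $o\in Z$ with $d(o)$ minimal. If $d(o)>10L$, then $Z$ is a
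non-contractible cycle in the ball of Lemma \ref{local}(1), which contradicts
$L<w$. So $d(o)\le10L$. Cutting along a shortest path from $o$ to a cone point,
we turn one side into a disc to which Lemma \ref{bol} applies. This proves the
claim.

The set $\partial A$ is a union of disjoint cycles, and we may assume that each
has fewer than $w$ edges. Any face of $A$ is separated from any face of $A^c$ by
one of them. So the sides given by the claim cover $A$ or $A^c$, and the lemma
follows. \qed

\vspace{3mm}

We now define the growth constants. Let $\mu_\infty$ be the uniform probability
measure on the torus $|z_1|=|z_2|=1$, and $\mu_{p,q}$ that on its subset
$z_1^pz_2^q=-1$. Put
\begin{equation}\label{beta}
\log\beta_\infty=\frac12\int\log|1+z_1+z_2|\,d\mu_\infty,\quad
\log\beta_{p,q}=\frac12\int\log|1+z_1+z_2|\,d\mu_{p,q}.
\end{equation}
Let $\beta(F)=\beta_{p,q}$ if $F$ is tubular of type $(p,q)$, and
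$\beta(F)=\beta_\infty$ otherwise.

\begin{lemma}\label{formula}
Let $N=p+q$ and $g(\theta)=\min\{2\cos\theta,1/(2\cos\theta)\}$. Then
\begin{equation}\label{integral}
\log\frac{\beta_{p,q}}{\beta_\infty}=\frac1{\pi N}\int_0^{\pi/2}
\log\bigl|1+(-1)^Ne^{i(p-q)\theta}g(\theta)^N\bigr|\,d\theta=O(N^{-2}).
\end{equation}
\end{lemma}

\pf Write $z_1=te^{i\theta}$ and $z_2=te^{-i\theta}$ with $|\theta|\le\pi/2$, so
that $1+z_1+z_2=1+2t\cos\theta$. Under both measures $\theta$ is uniform. The
mean of $\log|1+2t\cos\theta|$ over $|t|=1$ is $\log^+(2\cos\theta)$. Its mean
over the $N$ solutions of $t^Ne^{i(p-q)\theta}=-1$ is
$N^{-1}\log|1+(-2\cos\theta)^Ne^{i(p-q)\theta}|$. Subtraction gives the formula.
The estimate follows from $g(\theta)\le e^{-c|\theta-\pi/3|}$. \qed

\section{The Kasteleyn matrix of a fullerene graph}

Traverse the boundary of each face with the face on the left. By Kasteleyn's
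theorem \cite{Ka}, $F$ has an orientation in which every face has an odd number
of forward edges, and the determinant of the resulting skew adjacency matrix is
$K(F)^2$. Let $H$ be $i$ times this matrix. Then $H$ is Hermitian, $\|H\|\le3$,
and
\begin{equation}\label{kast}
K(F)^2=|\det H|.
\end{equation}
The {\em weight} of a walk is the product of the entries of $H$ along it. A
hexagon has weight $1$ and a pentagon has weight $i$. Hence a cycle with $k$
pentagons on its left has weight $i^k$, and a cycle around a tube has weight
$-1$. On any subgraph, the weights of the cycles determine $H$ up to conjugation
by a diagonal unitary matrix. We make such conjugations freely. In particular, on
a ball as in Lemma \ref{local}(1), and on the long tube, $H$ is the adjacency
operator of $\mathbb L$. In the tubular case it acts on functions with
$x(v+p+q\zeta)=-x(v)$.

\subsection{A matrix identity}

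For a face $f$, let $I_f$ be the projection onto the vectors supported on $f$.
Define $(S_fx)(v)=H_{vv'}x(v')$ if $v$ lies on $f$ and $v'$ is its successor, and
$(S_fx)(v)=0$ for other $v$. Negative powers of $S_f$ denote powers of its
adjoint. We have $S_f^5=iI_f$ for a pentagon. For a hexagon we have $S_f^6=I_f$,
so $\Pi_f=(I_f+S_f^2+S_f^{-2})/3$ is an orthogonal projection. Every vertex lies
on three faces and every path of length two on one face, so
\begin{equation}\label{square}
H^2=\sum_f(I_f+S_f^2+S_f^{-2}).
\end{equation}
The term of a pentagon $f$ has the eigenvalues $(3\pm\sqrt5)/2$, each twice, and
$-1$. Let $e_f$ be a unit eigenvector for $-1$. These twelve negative directions
can be removed with the help of the Hermitian matrix
$T=i\sum_f(S_f^2-S_f^{-2})$, whose norm is at most $6$.

\begin{lemma}\label{identity}
$\displaystyle H^2+\frac12(HT+TH)=3\sum_{f\ \mathrm{hexagon}}\Pi_f
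+\sum_{f\ \mathrm{pentagon}}I_f$.
\end{lemma}

\pf A walk $v_0v_1v_2v_3$ contributes to $HT+TH$ its weight times
$i(\epsilon_1+\epsilon_2)$, where $\epsilon_k$ is $1$, $-1$ or $0$ according as
the walk turns left, right or back at $v_k$. The walks with $v_0=v_2$ and
$v_1\ne v_3$ cancel in pairs, by the two choices of $v_1$. So do those with
$v_1=v_3$ and $v_0\ne v_2$. Only the walks along a face remain, and hence
$$HT+TH=2i\sum_f(S_f^3-S_f^{-3}).$$
The term of a hexagon is zero. The term of a pentagon is $-2(S_f^2+S_f^{-2})$,
because $S_f^3=iS_f^{-2}$. Now use (\ref{square}). \qed

\vspace{3mm}

Put
$$Q(x)=\|Hx\|^2+\sum_{f\ \mathrm{hexagon}}\|\Pi_fx\|^2
+\sum_{f\ \mathrm{pentagon}}\|I_fx\|^2.$$
Lemma \ref{identity} and Eq.~(\ref{square}) give, respectively,
\begin{align}
Q(x)&\le C\|Hx\|\,\|x\|,\label{Q1}\\
Q(x)&\le C\|Hx\|^2+C\sum_{f\ \mathrm{pentagon}}|\langle x,e_f\rangle|^2.
\label{Q2}
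\end{align}

We next show that $Q$ controls a gradient. The translations in $(1+\zeta)\Lambda$
have six orbits on the vertices of $\mathbb L$, three in each color class, and
every hexagon meets each orbit once. Let $W$ be the 4-dimensional space of
functions which are constant on the orbits and whose three values on each color
class sum to zero. It is invariant under the symmetries of $\mathbb L$ and is
annihilated by the adjacency operator.

For a hexagon $f$ let $W_f$ be the range of $I_f-\Pi_f$. Two adjacent hexagons
$f,g$ of $F$ can be identified with two hexagons of $\mathbb L$. Restriction maps
$W$ onto both $W_f$ and $W_g$, and this defines a unitary map $U_{fg}:W_g\to
W_f$. For a pentagon $f$ let $W_f=\mathbb C^4$, and choose the unitary maps
$U_{fg}=U_{gf}^{-1}$ arbitrarily. To a vector $x$ we associate $X=(X_f)$, where
$X_f=(I_f-\Pi_f)x$ for a hexagon and $X_f=0$ for a pentagon. Write
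$\|\nabla X\|^2=\sum\|X_f-U_{fg}X_g\|^2$, the sum being over all pairs of
adjacent faces.

\begin{lemma}\label{gradient}
$\|\nabla X\|^2\le CQ(x)$ and $0\le3\|x\|^2-\|X\|^2\le Q(x)$.
\end{lemma}

\pf The second assertion holds because $\sum_fI_f=3$. For the first, consider
adjacent faces $f,g$, and the terms of $Q(x)$ belonging to $f$, to $g$ and to the
two ends of their common edge. By linear algebra it suffices to show that
$X_f=U_{fg}X_g$ when these terms vanish. We may assume that $g$ is a hexagon. We
may also assume that $x=0$ on $f$, after subtracting an element of $W$ if $f$ is
a hexagon. The two equations $(Hx)(v)=0$ show that $x$ vanishes at two more
vertices of $g$, and $\Pi_gx=0$ shows that it vanishes at the last two. \qed

\subsection{Small eigenvalues}

Consider a closed chain of $L$ hexagons, and suppose that the product $U$ of the
maps $U_{fg}$ along it satisfies $U^{12}=1$ and has no eigenvalue $1$. Then
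$\|\xi-U\xi\|\ge\|\xi\|/2$ for all $\xi$. So every face $h$ of the chain
satisfies
\begin{equation}\label{chain}
\|X_h\|^2\le4L\sum_{fg\ \text{in the chain}}\|X_f-U_{fg}X_g\|^2.
\end{equation}
If $d(h)>5w$, then by Lemma \ref{local}(2) we can go from $h$ around the tube by
$p$ steps $1$ and $q$ steps $\zeta$. Here $-U$ is a translation acting on $W$, so
$U^3=-1$. The chain has length $p+q\le2w$, and each pair $fg$ occurs in at most
$2w$ of these chains. Hence
\begin{equation}\label{deep}
\sum_{d(h)>5w}\|X_h\|^2\le Cw^2\|\nabla X\|^2.
\end{equation}

Let $\lambda_0$ be the least absolute value of an eigenvalue of $H$.

\begin{lemma}\label{gap}
$\lambda_0\ge cw^{-3}$.
\end{lemma}

\pf Each of the $O(w^2)$ faces $h$ with $d(h)\le5w$ is joined to a pentagon by a
chain of $O(w)$ faces. Since $X$ vanishes on pentagons,
$\|X_h\|^2\le Cw\|\nabla X\|^2$. With (\ref{deep}), Lemma \ref{gradient} and
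(\ref{Q1}), this gives $\|x\|^2\le Cw^3Q(x)\le Cw^3\|Hx\|\,\|x\|$. \qed

\begin{lemma}\label{weyl}
Let $V$ be a set of vertices and $0<R\le w$. The principal submatrix of $H^2$ on
$V$ has at most $12+C|V|/R^2$ eigenvalues in $[0,R^{-2}]$.
\end{lemma}

\pf Lemma \ref{iso} gives $\sqrt{|A|}\le C(|\partial A|+|A|/w)$ for every set $A$
of faces. Integrating over level sets, we obtain
$\|\phi\|_2\le C(\|\nabla\phi\|_1+\|\phi\|_1/w)$ for functions $\phi$ on the dual
graph. Applied to $\phi^2$ and combined with H\"older's inequality, this gives
the Nash inequality
$$\|\phi\|_2^4\le C(\|\nabla\phi\|_2^2+w^{-2}\|\phi\|_2^2)\|\phi\|_1^2.$$
By \cite[Theorem 2.1]{CKS}, the heat kernel of the dual graph is therefore at
most $C/t$ at times $t\le w^2$. Let $\Delta$ be the operator on
$\bigoplus_fW_f$ with quadratic form $\|\nabla X\|^2$. Expansion over walks shows
that the blocks of $e^{-t\Delta}$ are bounded in norm by this heat kernel.

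We may assume that $R$ is large. If there are $k$ eigenvalues in $[0,R^{-2}]$,
then there is a space of dimension at least $k-12$ of vectors $x$ which are
supported on $V$, are orthogonal to all $e_f$, and satisfy $\|Hx\|\le\|x\|/R$. By
(\ref{Q2}) and Lemma \ref{gradient}, the map $x\mapsto X$ is injective on it and
$\|\nabla X\|^2\le CR^{-2}\|X\|^2$. By Jensen's inequality,
$\langle e^{-R^2\Delta}X,X\rangle\ge c\|X\|^2$. All these $X$ are supported on
the at most $3|V|$ faces meeting $V$. Taking the trace over these faces gives
$c(k-12)\le C|V|/R^2$. \qed

\section{Kekul\'e counts of general fullerene graphs}

Let $\nu$ be the distribution of $\pm|1+z_1+z_2|$, with a uniform sign, under the
measure in (\ref{beta}) which defines $\beta(F)$. By the Fourier transform, $\nu$
is the spectral measure at a vertex of the model. So Lemma \ref{local}(1) gives
\begin{equation}\label{moments}
P(H)_{vv}=\int P\,d\nu\quad\text{for polynomials $P$ of degree at most $d(v)/10$.}
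\end{equation}
The quantity $|1+z_1+z_2|$ is comparable to the distance from the two points
$(\zeta^{\pm2},\zeta^{\mp2})$. At these points $z_1^pz_2^q$ is a cube root of
unity. So the set $z_1^pz_2^q=-1$, which consists of parallel lines with spacing
of order $1/w$, stays at distance $c/w$ from them. Hence
\begin{equation}\label{nu}
\nu([-t,t])\le Ct^2,\qquad\text{and}\quad\nu([-c_0/w,c_0/w])=0
\ \text{ if $F$ is tubular},
\end{equation}
where $c_0>0$ is an absolute constant.

Let $\psi_*(t)=(1+t^2)^{-2}$. Call an even smooth function {\em admissible} if it
and each of its derivatives are $O(\psi_*)$.

\begin{lemma}\label{poly}
Let $\psi$ be admissible, $k\ge1$ and $1\le R\le m$. There is an even polynomial
$P$ of degree at most $m$ such that
$$|\psi(R\lambda)-P(\lambda)|\le C_{\psi,k}(R/m)^k\psi_*(R\lambda)
\qquad(|\lambda|\le3).$$
\end{lemma}

\pf The function $g(s)=\psi(3R\sin s)$ satisfies
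$|g^{(k)}(s)|\le C_{\psi,k}R^k\psi_*(3R\sin s)$. Fix an even Schwartz function
$\kappa$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ near
$0$. Then $\int g(s-t/m)\kappa(t)\,dt$ is an even $\pi$-periodic trigonometric
polynomial of degree at most $m$, so it has the form $P(3\sin s)$. All moments of
$\kappa$ of positive order vanish. The estimate follows from Taylor's formula and
the inequality $\psi_*(a+b)\le C(1+|b|)^4\psi_*(a)$. \qed

\vspace{3mm}

In particular, for $R\ge1$ there is an even polynomial $P_R$ of degree at most
$CR$ with $\frac12\psi_*(R\lambda)\le P_R(\lambda)\le2\psi_*(R\lambda)$ on
$[-3,3]$.

\begin{lemma}\label{trace}
Let $1\le R\le w$ and $\rho\ge R$, and let $\psi$ be admissible. Put
$\epsilon(v)=\psi(RH)_{vv}-\int\psi(R\lambda)\,d\nu$. Then\\
{\upshape(1)} $\sum_{d(v)\le\rho}\psi_*(RH)_{vv}\le C(\rho/R)^2$;\\
{\upshape(2)} $\sum_{d(v)>\rho}|\epsilon(v)|\le C_\psi(R/\rho)^2$ and
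$\sum_v|\epsilon(v)|\le C_\psi$.
\end{lemma}

\pf (1) Let $V$ be the set of vertices with $d\le\rho+\deg P_R$, so that
$|V|\le C\rho^2$. For $d(v)\le\rho$, the entry $P_R(H)_{vv}$ does not change when
$H^2$ is replaced by its principal submatrix on $V$. So the sum is at most
$4\sum_\mu(1+R^2\mu)^{-2}$, where $\mu$ runs over the eigenvalues of that
submatrix. By Lemma \ref{weyl}, this is at most
$C\sum_{k\ge0}16^{-k}(1+4^k\rho^2/R^2)$.

(2) Let $\rho\ge10R$, and apply Lemma \ref{poly} with $k=4$ and $m=\rho/10$. By
(\ref{moments}), (\ref{nu}) and part (1), the vertices with $\rho<d(v)\le2\rho$
contribute at most $C_\psi(R/\rho)^4(\rho/R)^2$. Sum this over
$\rho,2\rho,4\rho,\dots$. The vertices with $d(v)\le10R$ contribute at most
$C_\psi$, by (\ref{nu}) and part (1). \qed

\vspace{3mm}

For a function $g$ let $\tau(g)=\Tr g(H)-n\int g\,d\nu$, and put
$\Theta(R)=\tau(e^{-R^2\lambda^2})$.

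\begin{lemma}\label{key}
$\displaystyle\log\frac{K(F)}{\beta(F)^n}=-\frac12\int_1^w\Theta(R)\frac{dR}R
+O\Bigl(1+\log^+\frac1{w\lambda_0}\Bigr)$.
\end{lemma}

\pf By (\ref{beta}) and (\ref{kast}), the left side is
$\frac12\tau(\log|\lambda|)$. Fix an even smooth function $\eta$ which equals $1$
near $0$, is non-increasing on $[0,\infty)$, and vanishes outside $[-c_0,c_0]$.
Then $\Phi(t)=\int_{|t|}^\infty(e^{-s^2}-\eta(s))\,ds/s$ is admissible. We have
$-\log|\lambda|=\int_0^\infty(e^{-R^2\lambda^2}-e^{-R^2})\,dR/R$, and $\tau$
vanishes on constants. Therefore
$$-\tau(\log|\lambda|)=\int_0^w\Theta(R)\frac{dR}R+\tau(\Phi(w\lambda))
+\int_w^\infty\tau(\eta(R\lambda))\frac{dR}R.$$
By (\ref{moments}), $|\tau(\lambda^{2k})|\le Ck^29^k$. So $\Theta(R)=O(R^2)$ for
$R\le1$, and the integral over $[0,1]$ is bounded. The middle term is bounded by
Lemma \ref{trace}(2).

For $R\ge w$ we have $n\int\eta(R\lambda)\,d\nu\le Cw^2/R^2$ by (\ref{nu}), since
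the integral vanishes for a tubular $F$ and $n=w^2$ otherwise. Together with
Lemma \ref{trace}(2), this gives $0\le\Tr\eta(RH)\le\Tr\eta(wH)\le C$. Finally
$\eta(RH)=0$ for $R\ge c_0/\lambda_0$. This bounds the last integral as required.
\qed

\vspace{3mm}

By Lemma \ref{trace}(2), $\Theta$ is bounded on $[1,w]$. So Lemmas \ref{gap} and
\ref{key} give our first main theorem.

\begin{thm}\label{main}
There is a constant $C$ such that every fullerene graph $F$ with $n$ vertices and
width $w$ satisfies
$$(2w)^{-C}\beta(F)^n\le K(F)\le(2w)^{C}\beta(F)^n.$$
In particular, $\log K(F)=n\log\beta(F)+O(\log n)$.
\end{thm}

The {\em separation} of $F$ is the least distance between two pentagons. By Lemma
\ref{local}(2), $d\le5w$ on each cap of the long tube, and on all of $\Sigma$ if
$F$ is not tubular. These sets are connected and contain several cone points. So
the separation is at most $10w$, and Lemma \ref{formula} yields the following
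result, which confirms the expectation in \cite{BB}.

\begin{cor}
$K(F)^{1/n}\to\beta_\infty$ as the width of $F$ tends to infinity, and in
particular as its separation tends to infinity.
\end{cor}

\section{Fullerene graphs with distant pentagons}

Glue five sectors of angle $\pi/3$ of $(\mathbb C,\mathbb L)$ around the origin.
This gives a cone carrying an infinite cubic graph $\mathcal C$ with a single
pentagon. In the next three subsections $H$ denotes the Kasteleyn operator of
$\mathcal C$. In polar coordinates $(r,\theta)$ with $\theta\in\mathbb R$, it is
the adjacency operator acting on functions with
$x(r,\theta+5\pi/3)=ix(r,\theta)$. Lemmas \ref{identity}, \ref{gradient},
\ref{weyl} and \ref{trace} and inequalities (\ref{Q1}), (\ref{Q2}) hold for
$\mathcal C$ with the same proofs. Here $d=r$ and $w=\infty$, the sets $A$ and
$V$ are finite, and $\nu$ is the measure $\nu_\infty$ of the plane. Our aim is to
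evaluate
$$\Theta_1(R)=\sum_{v\in\mathcal C}\Bigl((e^{-R^2H^2})_{vv}
-\int e^{-R^2\lambda^2}d\nu_\infty\Bigr).$$
Fix a smooth function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$,
and write $\chi_\rho=\chi(r/\rho)$.

\subsection{Estimates on the cone}

The $k$th ring around the pentagon is a closed chain of $5k$ hexagons. The
product $U$ along it is $\pm i$ times a rotation of order six acting on $W$, so
$U^6=-1$. Summing (\ref{chain}) over the faces of each ring, we obtain
\begin{equation}\label{hardy}
\sum_{f\ \mathrm{hexagon}}r(f)^{-2}\|X_f\|^2\le C\|\nabla X\|^2.
\end{equation}
Let $e$ be the vector $e_f$ of the pentagon. Let $\mathcal E$ be the Banach space
of functions on $\mathcal C$ with $\|x/r\|+\|Hx\|<\infty$, and let $\mathcal N$
be the kernel of $H$ in $\mathcal E$.

\begin{lemma}\label{solve}
{\upshape(1)} Every nonzero $x\in\mathcal N$ has $\langle x,e\rangle\ne0$. In
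particular $\dim\mathcal N\le1$.\\
{\upshape(2)} $\|y\|\le C\|rHy\|$ for all finitely supported $y$.\\
{\upshape(3)} If $rg\in\ell^2$ and $g$ is orthogonal to $\mathcal N$, then $g=Hy$
for some $y\in\ell^2$.
\end{lemma}

\pf For $x\in\mathcal E$ we have $\chi_\rho x\to x$ in $\mathcal E$ as
$\rho\to\infty$. So (\ref{hardy}), Lemma \ref{gradient} and (\ref{Q2}) give
$$\|x/r\|\le C(\|Hx\|+|\langle x,e\rangle|)\qquad(x\in\mathcal E).$$
This proves (1), and shows that $H\mathcal E$ is closed in $\ell^2$. If
$x\in\ell^2$ and $Hx=0$, then $\langle x,e\rangle=0$ by (\ref{Q1}), and so $x=0$.
Thus the self-adjoint operator $H$ on $\ell^2$ has dense range. Hence
$H\mathcal E=\ell^2$, and every $y\in\ell^2$ equals $Hx$ for some $x$ with
$\|x/r\|\le C\|y\|$. For finitely supported $y$ we get
$\|y\|^2=\langle x,Hy\rangle\le C\|y\|\,\|rHy\|$, which is (2). In (3),
$Hx\mapsto\langle x,g\rangle$ is a well defined bounded functional on $\ell^2$,
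and the vector representing it solves $Hy=g$. \qed

\begin{lemma}\label{apex}
There is $s>0$ such that
$\sum_{r(v)\le\rho}(e^{-R^2H^2})_{vv}\le C(\rho/R)^{2s}$ whenever
$1\le\rho\le R$.
\end{lemma}

\pf Apply Lemma \ref{solve}(2) to $y=r^{-s}\chi_Rx$. Commuting $H$ with $r^{-s}$
produces a term of size at most $Cs\|y\|$, which can be absorbed if $s$ is small.
Hence
$$\|r^{-s}\chi_Rx\|\le C\|r^{1-s}H\chi_Rx\|\le CR^{-s}(R\|Hx\|+\|x\|).$$
Taking adjoints, we see that $(RH+i)^{-1}$ has norm at most $C(\rho/R)^s$ on
vectors supported in $r\le C\rho$. Since
$e^{-R^2\lambda^2}\le CP_\rho(\lambda)^2/(1+R^2\lambda^2)$, the sum in question
is at most
$$C\sum_{r(v)\le\rho}\|(RH+i)^{-1}P_\rho(H)\delta_v\|^2
\le C(\rho/R)^{2s}\sum_{r(v)\le\rho}\|P_\rho(H)\delta_v\|^2,$$
where $\delta_v$ is the unit vector at $v$. The last sum is bounded by Lemma
\ref{trace}(1). \qed

\subsection{The Dirac operator}

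Let $v_0$ be a vertex of the central hexagon of $\mathbb L$. The space $W$ has a
basis $\xi_1,\xi_2,\xi_4,\xi_5$ with $\xi_m(\zeta v)=\zeta^m\xi_m(v)$ and
$\xi_m(v_0)=1$. It is orthonormal for the mean over any hexagon. A {\em section}
is a function $\varphi=\sum_m\varphi_m(r,\theta)\xi_m$ with
$\varphi_m(r,\theta+5\pi/3)=i\zeta^m\varphi_m(r,\theta)$. We use the $L^2$ norm
over the cone. A continuous section defines a function on $\mathcal C$ by
$$(J\varphi)(v)=\sqrt{A_0}\,\sum_m\varphi_m(v)\xi_m(v).$$

The operator $(\Gamma\xi)(v)=\sum_{u\sim v}(u-v)\xi(u)$ commutes with
translations, so it preserves $W$, and it raises the index $m$ by one. The
neighbors of $v_0$ are $\zeta^{\pm1}v_0$ and $2v_0$, and
$\xi_m(2v_0)=-\zeta^m-\zeta^{-m}$. Evaluation at $v_0$ gives
$\Gamma\xi_1=-3v_0\xi_2$, $\Gamma\xi_4=3v_0\xi_5$ and
$\Gamma\xi_2=\Gamma\xi_5=0$. The operator with $\overline{u-v}$ in place of $u-v$
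is $-\Gamma^*$. We multiply $\xi_2$ and $\xi_5$ by constants of modulus one so
that both coefficients become $\sqrt3$. Taylor's formula then gives
\begin{equation}\label{taylor}
(HJ\varphi)(v)=(JD\varphi)(v)+O(\max|\nabla^2\varphi|),
\end{equation}
where the maximum is taken over the three edges at $v$, and
$$D\varphi=\sqrt3\sum_{m=1,4}\bigl((\partial\varphi_m)\,\xi_{m+1}
-(\bar\partial\varphi_{m+1})\,\xi_m\bigr).$$
Note that $D^2$ is $-3/4$ times the Laplacian.

A section is an orthogonal sum of modes
$$r^{-1/2}\bigl(a_j(r)e^{i(j+1/2)\theta}\xi_m
+b_j(r)e^{i(j-1/2)\theta}\xi_{m+1}\bigr),$$
where $j\in\frac65\mathbb Z$ for $m=1$ and $j\in\frac35+\frac65\mathbb Z$ for
$m=4$. So each $j\in\frac35\mathbb Z$ occurs once. On this mode
\begin{equation}\label{radial}
D(a,b)=\tfrac{\sqrt3}2\,(-b'+jb/r,\ a'+ja/r).
\end{equation}
For $j\ne0$ the function $r^{-|j|}$ is not square integrable at $0$, so this
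operator is self-adjoint on its maximal domain in $L^2(0,\infty)^2$. For $j=0$ a
boundary condition is needed, and the graph selects it.

\begin{lemma}\label{zero}
There are a real unit vector $(a^0,b^0)$ and $y^0\in\ell^2$ with the following
property. If $\varphi^0$ is the mode with $j=0$ and constant coefficients
$(a^0,b^0)$, then $x^0=J\varphi^0+y^0$ satisfies $Hx^0=0$,
$\langle x^0,e\rangle\ne0$ and $\sum_{r(v)\le\rho}|x^0(v)|^2\le C\rho$.
\end{lemma}

\pf For any constant coefficients we have $D\varphi^0=0$, so
$HJ\varphi^0=O(r^{-5/2})$ and $rHJ\varphi^0\in\ell^2$. As $\dim\mathcal N\le1$,
we can choose a complex unit vector $(a^0,b^0)$ such that $HJ\varphi^0$ is
orthogonal to $\mathcal N$. Lemma \ref{solve}(3) provides $y^0$ with $Hx^0=0$.
Since $J\varphi^0\notin\ell^2$, the function $x^0$ is a nonzero element of
$\mathcal N$, and so $\langle x^0,e\rangle\ne0$. The bound on the sum holds
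because $J\varphi^0=O(r^{-1/2})$.

We have $\langle[H,\chi_\rho]x^0,x^0\rangle=0$. The terms involving $y^0$ are
$O(\rho^{-1/2})$. By (\ref{taylor}), the remaining term is
$\langle[D,\chi_\rho]\varphi^0,\varphi^0\rangle+o(1)$ as $\rho\to\infty$. By
(\ref{radial}), this inner product is a fixed nonzero multiple of
$\operatorname{Im}(\overline{a^0}b^0)$. Hence $(a^0,b^0)$ is real up to a common
factor. \qed

\vspace{3mm}

From now on $D$ is the self-adjoint operator defined by the boundary condition
$(a_0(0),b_0(0))=\alpha(\varphi)(a^0,b^0)$ with $\alpha(\varphi)\in\mathbb C$.
For $\varphi$ in the domain of $D^4$ put
$\|\varphi\|_R=\|\varphi\|+R^4\|D^4\varphi\|$.

\begin{lemma}\label{regular}
Write $\varphi=\alpha(\varphi)\chi_R\varphi^0+\varphi'$. Then
$|\alpha(\varphi)|+R|\alpha(D\varphi)|\le CR^{-1/2}\|\varphi\|_R$, and
$$|\nabla^k\varphi'|\le CR^{-1}(r/R)^{1/10}r^{-k}\|\varphi\|_R
\qquad(r\le2R,\ k\le2).$$
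At a point with $r\ge R$ we have $|\nabla^k\varphi|\le CR^{-1-k}\|\varphi\|_R$
for $k\le2$, where the norm need only be taken over the disc of radius $R/2$
about that point.
\end{lemma}

\pf By scaling we may take $R=1$ and $\|\varphi\|_R=1$. The last assertion is the
interior estimate for the elliptic operator $D^4$. The coefficients $a_0,b_0$
have four square integrable derivatives, hence three bounded ones. This bounds
$\alpha(\varphi)$ and $\alpha(D\varphi)$, and shows that the mode $j=0$
contributes $O(r^{1/2-k})$ to $\nabla^k\varphi'$.

Let $Y(r)^2=\sum_{j\ne0}(|a_j(r)|^2+|b_j(r)|^2)$, and let $Z(r)$ be the same
quantity for $D\varphi$. By (\ref{radial}), each coefficient solves an equation
$y'-\kappa y/r=z$ with $|\kappa|\ge3/5$, where $z$ is a constant times a
coefficient of $D\varphi$. Integrate from $0$ if $\kappa<0$, using that
$r^\kappa$ is not square integrable, and from $4$ if $\kappa>0$. This gives
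$$Y(r)\le Cr^{3/5}+C\int_0^rZ(t)\,dt+C\int_r^4(r/t)^{3/5}Z(t)\,dt\qquad(r\le4).$$
Since $Z\in L^2$, we get $Y\le Cr^{1/2}$. The same argument applied to $D\varphi$
gives $Z\le Cr^{1/2}$, and then the inequality gives $Y\le Cr^{3/5}$. So the sum
of the modes $j\ne0$ has root mean square $O(r^{1/10})$ on the circle of radius
$r$. Interior estimates for $D^4$ on discs of radius $r/2$ finish the proof. \qed

\vspace{3mm}

Let $k_R$ be the kernel of $e^{-R^2D^2}$. In the plane the corresponding kernel
is $G_R(z)=(3\pi R^2)^{-1}\exp(-|z|^2/3R^2)$ times the identity of $W$. By finite
propagation speed \cite{CGT}, if $r(o)\ge R$ then $k_R(\cdot,o)$ agrees with the
plane kernel up to a relative error smaller than any power of $R/r(o)$, both in
$L^2$ and at $o$. The next computation follows Cheeger \cite{Ch}.

\begin{lemma}\label{constant}
$\int\bigl(\tr k_R(o,o)-4G_R(0)\bigr)\,do=\frac{43}{180}$, the integral being
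over the cone.
\end{lemma}

\pf On the mode $j$, the operator $\frac43D^2$ is the direct sum of the Bessel
operators $-d^2/dr^2+(\mu^2-\frac14)r^{-2}$ of orders $\mu=|j|\pm\frac12$. For
$j\ne0$ the bound $Y\le Cr^{1/2}$ selects the regular solutions. For $j=0$ a real
rotation of $(a,b)$ reduces the boundary condition to $b(0)=0$. This gives one
Dirichlet and one Neumann condition, that is, the orders $\pm\frac12$.

Put $s=2r^2/(3R^2)$. The diagonal of the heat kernel of order $\mu$ is
$\frac12e^{-s}I_\mu(s)\,ds$, where $I_\mu$ is the modified Bessel function. The
term $4G_R(0)$, integrated over the angle, is $\frac53\,ds$. Insert the factor
$e^{-s(\cosh t-1)}$ and use
$$\int_0^\infty e^{-s\cosh t}I_\mu(s)\,ds=\frac{e^{-\mu t}}{\sinh t},\qquad
\sum_\mu e^{-\mu t}=2\cosh\frac t2\coth\frac{3t}{10}.$$
By dominated convergence, the required integral is
$$\lim_{t\to0}\left(\frac{\coth(3t/10)}{2\sinh(t/2)}
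-\frac5{6\sinh^2(t/2)}\right)=\frac1{10}-\frac5{36}+\frac5{18}=\frac{43}{180}.$$
\qed

\subsection{The contribution of one pentagon}

We correct $J$ near the apex by setting
$$J_R\varphi=J\varphi+\alpha(\varphi)\chi_Ry^0
=J\varphi'+\alpha(\varphi)\chi_Rx^0.$$
By Lemma \ref{regular}, $\|J_R\varphi\|\le C\|\varphi\|_R$ and
$\|J_R\varphi-J\varphi\|\le CR^{-1/2}\|\varphi\|_R$ for $R\ge1$.

\begin{lemma}\label{intertwine}
If $\varphi$ is smooth with compact support away from the apex and $R\ge1$, then
$\|e^{-R^2H^2}J\varphi-Je^{-R^2D^2}\varphi\|\le CR^{-1/10}\|\varphi\|_R$.
\end{lemma}

\pf For any $\varphi$ in the domain of $D^5$, the equations $Hx^0=0$ and
$D\varphi^0=0$ give
\begin{align*}
(HJ_R-J_RD)\varphi={}&(HJ-JD)\varphi'
+\alpha(\varphi)\bigl([H,\chi_R]J-J[D,\chi_R]\bigr)\varphi^0\\
&+\alpha(\varphi)[H,\chi_R]y^0-\alpha(D\varphi)\chi_Ry^0.
\end{align*}
We estimate the first term by (\ref{taylor}) and Lemma \ref{regular}. As
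$\sum_vr(v)^{1/5-4}$ converges, the region $r\le2R$ gives a norm at most
$CR^{-11/10}\|\varphi\|_R$. The region $r>2R$ gives at most
$CR^{-2}\|\varphi\|_R$. In the second term, the function multiplying
$\alpha(\varphi)$ is $O(R^{-5/2})$ and is supported on $O(R^2)$ vertices. So the
last three terms have norm at most $CR^{-3/2}\|\varphi\|_R$.

The group $e^{itD}$ preserves $\|\cdot\|_R$. Differentiating
$e^{-itH}J_Re^{itD}\varphi$, we obtain
$\|(e^{itH}J_R-J_Re^{itD})\varphi\|\le C|t|R^{-11/10}\|\varphi\|_R$. Now average
over $t$ with the centered Gaussian distribution of variance $2R^2$, and replace
$J_R$ by $J$. \qed

\begin{lemma}\label{one}
$\Theta_1(R)=\frac{43}{180}+O(R^{-c})$ for $R\ge1$.
\end{lemma}

\pf We may assume that $R$ is large. Let $\delta=1/200$. We compare the sum
defining $\Theta_1$ with the integral in Lemma \ref{constant}. Lemma
\ref{regular}, applied to the range of $e^{-R^2D^2/2}$, shows that the function
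$k(o)=k_R(o,o)$ satisfies
\begin{equation}\label{kernel}
|k|\le CR^{-2}(1+R/r),\qquad|\nabla k|\le CR^{-3}(1+R/r)^2.
\end{equation}
The region $r\le R^{1-\delta}$ contributes $O(R^{-c})$ to the sum by Lemma
\ref{apex} and (\ref{nu}), and to the integral by (\ref{kernel}). The region
$r>R^{1+\delta}$ contributes $O(R^{-c})$ to the sum by Lemma \ref{trace}(2), and
to the integral by finite propagation speed.

Let $v$ be a vertex in the remaining annulus. Put $\sigma=R^{1-2\delta}$ and
$\xi^v=\sum_m\overline{\xi_m(v)}\xi_m$. Let $\varphi$ be the section
$\sqrt{A_0}\,G_\sigma(\cdot-v)\xi^v$, cut off smoothly at distance $r(v)/10$ from
$v$. Since $\sigma/r(v)\le R^{-\delta}$, it differs from
$\sqrt{A_0}\,k_\sigma(\cdot,v)\xi^v$ by less than any power of $1/R$. By Lemma
\ref{poly}, the vector $e^{-\sigma^2H^2}\delta_v$ may be computed in $\mathbb L$
with an equally small error. There $H^2$ acts on each color class with symbol
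$|1+z_1+z_2|^2$, which is $\frac34|\kappa|^2+O(|\kappa|^3)$ at wave vector
$\kappa$ from either of its two zeros. So Plancherel's theorem gives
$$\|e^{-\sigma^2H^2}\delta_v-J\varphi\|\le C\sigma^{-2},\qquad
\|J\varphi\|\le C\sigma^{-1}.$$
The same expansion gives
$\int e^{-R^2\lambda^2}d\nu_\infty=4A_0G_R(0)+O(R^{-3})$.

Let $R_1^2=R^2-2\sigma^2$, and note that
$\|\varphi\|_R\le CR^4\sigma^{-5}=CR^{-1+10\delta}$. Writing $\approx$ for
equality up to $O(R^{-21/10+12\delta})$, we have
\begin{align*}
(e^{-R^2H^2})_{vv}&\approx\langle e^{-R_1^2H^2}J\varphi,J\varphi\rangle
\approx\langle Je^{-R_1^2D^2}\varphi,J\varphi\rangle\\
&\approx\langle e^{-R_1^2D^2}\varphi,\varphi\rangle
\approx A_0\langle k(v)\xi^v,\xi^v\rangle.
\end{align*}
The second step is Lemma \ref{intertwine}. The third replaces a sum by an
integral, hexagon by hexagon, using the orthonormality of the $\xi_m$. Its error
is $O(R^{-3+13\delta})$, by Lemma \ref{regular} and the bounds
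$\int|\varphi|\le C$ and $\int|\nabla\varphi|\le C/\sigma$.

The annulus has $O(R^{2+2\delta})$ vertices, so these errors add up to
$O(R^{-1/10+14\delta})$. For a fixed matrix $M$, the mean of
$\langle M\xi^v,\xi^v\rangle$ over a hexagon is $\tr M$. Hence by (\ref{kernel})
the sum of $A_0\langle k(v)\xi^v,\xi^v\rangle-4A_0G_R(0)$ over the annulus
differs from the integral of $\tr k-4G_R(0)$ by $O(R^{-1+4\delta})$. \qed

\subsection{Twelve distant pentagons}

We return to a fullerene graph $F$ and its matrix $H$. Let $0<\varepsilon\le1$,
and suppose that the separation of $F$ is at least $\varepsilon w$.

We first show that the ball of radius $c\varepsilon w$ about a cone point is a
ball of the cone. Let $\rho_1\le\varepsilon w/2$ be the largest radius for which
this is true. If $\rho_1<\varepsilon w/2$, then the ball touches itself, and two
radii form a simple geodesic loop of length $2\rho_1$. One side of the loop has
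at most five cone points in its interior, and at least one by the Gauss--Bonnet
theorem. Take a point at distance $\varepsilon w/3$ from such a cone point. By
Lemma \ref{local}(1) it is the center of a plane disc of radius
$\varepsilon w/30$, which lies on that side. Lemma \ref{bol} now gives
$\rho_1\ge c\varepsilon w$.

We fix $\rho=c\varepsilon w$ so that the twelve balls of radius $4\rho$ are
disjoint balls of the cone. In the next lemma we assume that $w$ is so large that
$\rho\ge1$.

\begin{lemma}\label{sharpgap}
$\lambda_0\ge c_\varepsilon/w$.
\end{lemma}

\pf Let $Z$ be the set of faces with $d\le\rho$ or $d>5w$. Then
$|Z|\ge c\rho^2$ and $|Z^c|\le Cw^2$. By (\ref{deep}) and the proof of
(\ref{hardy}), $\sum_{f\in Z}\|X_f\|^2\le Cw^2\|\nabla X\|^2$. We claim that
every set $A$ of faces satisfies
$$|A|\le C_\varepsilon(w|\partial A|+|A\cap Z|).$$
This is clear if $|A\cap Z|$ is at least $|A|/2$ or at least $|Z|/2$. Otherwise
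$|A|\le Cw^2$ and $|A^c|\ge c\rho^2$, and it follows from Lemma \ref{iso}.
Integrating over the level sets of $\|X_f\|^2$ gives
$\|X\|^2\le C_\varepsilon(w\|\nabla X\|\,\|X\|+w^2\|\nabla X\|^2)$. By Lemma
\ref{gradient},
\begin{equation}\label{poincare}
\|x\|^2\le C_\varepsilon w^2Q(x)\quad\text{for all }x.
\end{equation}

Now let $x$ be a unit eigenvector with $\|Hx\|=\lambda_0$, and assume
$\lambda_0\le1/w$. By (\ref{Q1}), $|\langle x,e_f\rangle|^2\le C\lambda_0$ for
each pentagon $f$. Subtract from $x$, at each pentagon, the multiple of
$\chi_\rho x^0$ which cancels this inner product, and call the result $x'$. By
Lemma \ref{zero},
$$\|x-x'\|^2\le C\lambda_0\rho,\qquad
\|Hx'\|^2\le C(\lambda_0^2+\lambda_0/\rho)\le C_\varepsilon\lambda_0/w.$$
By (\ref{Q2}) and (\ref{poincare}), $\|x'\|^2\le C_\varepsilon w\lambda_0$. Hence
$1=\|x\|^2\le C_\varepsilon w\lambda_0$. \qed

\vspace{3mm}

We can now prove the second main theorem.

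\begin{thm}\label{distant}
Let $F$ be a fullerene graph with $n$ vertices, width $w$ and separation at least
$\varepsilon w$. Then
$$c_\varepsilon\,w^{-43/30}\beta(F)^n\le K(F)\le
C_\varepsilon\,w^{-43/30}\beta(F)^n.$$
\end{thm}

\pf By Theorem \ref{main} we may assume that $\rho\ge1$. Let $1\le R\le\rho$. By
Lemma \ref{trace}(2), the vertices with $d>\rho$ contribute $O(R^2/\rho^2)$ to
both $\Theta(R)$ and $\Theta_1(R)$. For the other vertices use Lemma \ref{poly}
with $k=4$ and $m=\rho$. The resulting polynomial has the same diagonal entries
at corresponding vertices of $F$ and $\mathcal C$. It also has the same integral
for $\nu$ and $\nu_\infty$, since $\rho\le w$. By Lemma \ref{trace}(1) and
(\ref{nu}), it follows that
$$\Theta(R)=12\,\Theta_1(R)+O(R^2/\rho^2).$$
As $\Theta$ is bounded on $[\rho,w]$, Lemma \ref{one} gives
$$\frac12\int_1^w\Theta(R)\frac{dR}R=6\cdot\frac{43}{180}\log w
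+O_\varepsilon(1).$$
The theorem follows from Lemmas \ref{key} and \ref{sharpgap}. \qed

\begin{cor}\label{round}
If $F$ has separation at least $\varepsilon\sqrt n$, then
$$c_\varepsilon\,n^{-43/60}\beta_\infty^n\le K(F)\le
C_\varepsilon\,n^{-43/60}\beta_\infty^n.$$
\end{cor}

\pf The separation is at most $10w$, so
$\varepsilon\sqrt n/10\le w\le\sqrt n$. By Lemma \ref{formula},
$n\log(\beta(F)/\beta_\infty)=O(n/w^2)=O_\varepsilon(1)$. Now apply Theorem
\ref{distant}. \qed

\vspace{3mm}

For a fullerene graph with icosahedral symmetry, $\Sigma$ is a regular
icosahedron with edges of length $\sqrt{n/20}$. So the corollary applies to all
these graphs with absolute constants. We have not determined the constant term.

\begin{prob}
Does $n^{43/60}\beta_\infty^{-n}K(F)$ converge as $F$ runs through the
icosahedral leapfrog fullerene graphs, and what is the limit?
\end{prob}

\section{Extremal Kekul\'e counts}

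It remains to compare the constants $\beta_{p,q}$. Every fullerene graph is
cyclically 5-edge connected \cite{Do}. If it has a cyclic 5-edge-cut which does
not cut off a single pentagon, then it consists of two caps of six pentagons
joined by rings of five hexagons \cite{KS,KM}. For a fixed type $(p,q)$ and large
$n$, a closed chain around the middle of the tube crosses a cyclic edge-cut of
size $p+q$ with six pentagons on each side. So, apart from finitely many graphs,
the type of a tubular fullerene graph is $(5,0)$ or satisfies $p+q\ge6$.

On each component of the set $z_1^pz_2^q=-1$, the function $1+z_1+z_2$ is a
trinomial in one variable. So Jensen's formula expresses $\beta_{p,q}$ through
roots of trinomials. For example, $\beta_{5,0}^{10}=5$, in agreement with
\cite{BB}. The number $\beta_{5,1}^2\approx1.37096$ is the product of the moduli
of the roots of $t^6+t^5-1$ outside the unit circle, and
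$$\beta_{3,3}^6=\frac{1+\sqrt5}2\cdot
\frac{1+\sqrt{13}+\sqrt{2\sqrt{13}-2}}4.$$
The following table gives numerical values of $\beta_{p,q}^2$, each to within
$0.001$. For comparison, $\beta_\infty^2\approx1.38136$.
$$\begin{array}{c|ccccc}
 &q=0&q=1&q=2&q=3&q=4\\ \hline
p+q=5&1.380&&&&\\
p+q=6&1.398&1.371&1.378&1.407&\\
p+q=7&1.375&1.379&1.397&1.374&\\
p+q=8&1.380&1.392&1.376&1.378&1.395\\
p+q=9&1.389&1.377&1.380&1.391&1.377
\end{array}$$

\begin{lemma}\label{compare}
Let $\beta$ be $\beta_\infty$, or $\beta_{5,0}$, or $\beta_{p,q}$ with $p+q\ge6$
and $(p,q)\ne(5,1),(3,3)$. Then $\beta_{5,1}+c\le\beta\le\beta_{3,3}-c$.
\end{lemma}

\pf By the table we may assume that $\beta=\beta_{p,q}$ with $N=p+q\ge10$. By
(\ref{integral}),
$$\log\frac\beta{\beta_\infty}\le\frac1{\pi N}\int_0^{\pi/2}
\log(1+g(\theta)^N)\,d\theta.$$
The right side decreases strictly with $N$, and for $N=6$ it equals
$\log(\beta_{3,3}/\beta_\infty)$. This proves the upper bound.

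For the lower bound put $z=(-1)^Ne^{i(p-q)\theta}g(\theta)^N$ and
$t=N|\theta-\pi/3|$. At $t=0$ the number $z$ is a cube root of unity, and its
argument changes by at most $t$. So $|1+z|\ge\sin(\pi/3-t)$ for $t\le1/2$. For
$t>1/2$ we use $|1+z|\ge1-|z|$. By the concavity of $\log\cos\theta$,
$$|z|\le\begin{cases}
e^{-\sqrt3\,t}&\text{if }\theta\ge\pi/3,\\
e^{-1.32\,t}&\text{if }\pi/4\le\theta\le\pi/3,\\
2^{-5}e^{-0.44(t-N\pi/12)}&\text{if }\theta\le\pi/4.
\end{cases}$$
Let $\Li(x)=\sum_{k\ge1}x^k/k^2$. Then $\pi N^2\log(\beta_\infty/\beta)$ is at
most
\begin{multline*}
-2\int_0^{1/2}\log\sin\Bigl(\frac\pi3-t\Bigr)dt
+\frac{\Li(e^{-\sqrt3/2})}{\sqrt3}+\frac{\Li(e^{-0.66})}{1.32}
+\frac{\Li(2^{-5})}{0.44}\\
<0.360+0.275+0.459+0.072=1.166.
\end{multline*}
Hence $\log(\beta_\infty/\beta)<0.00372$, whereas
$\log(\beta_\infty/\beta_{5,1})>0.00377$. \qed

\vspace{3mm}

This leads to our last main theorem.

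\begin{thm}\label{extremal}
Every fullerene graph $F$ with $n$ vertices satisfies
$$c\,\beta_{5,1}^n\le K(F)\le C\,\beta_{3,3}^n.$$
For every sufficiently large even $n$, the least Kekul\'e count is of order
$\beta_{5,1}^n$ and is attained only by graphs of type $(5,1)$. For infinitely
many $n$, the largest Kekul\'e count is of order $\beta_{3,3}^n$ and is attained
only by graphs of type $(3,3)$.
\end{thm}

\pf Graphs of types $(5,1)$ and $(3,3)$ have constant width. By Theorem
\ref{main} their Kekul\'e counts are of order $\beta_{5,1}^n$ and
$\beta_{3,3}^n$. By Theorem \ref{main} and Lemma \ref{compare}, all other
sufficiently large fullerene graphs satisfy
$(\beta_{5,1}+c)^n\le K(F)\le(\beta_{3,3}-c)^n$.

Tubes of both types can be closed by caps \cite{BNP,KS}. Moving one cap by a
lattice translation, we can increase $n$ by any multiple of $2\gcd(p,q)$. So type
$(5,1)$ occurs for every large even $n$, and type $(3,3)$ for every large $n$ in
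a residue class modulo $6$. \qed

\vspace{3mm}

In particular, the maximal entropy $\limsup_n\max_Fn^{-1}\log K(F)$ considered in
\cite{BB} equals $\log\beta_{3,3}\approx0.17079$, rather than the conjectured
$\log\beta_\infty\approx0.16153$.

\end{document}
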